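\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Poisson suspensions and strong disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roy proved that two ergodic infinite measure preserving transformations are
strongly disjoint if and only if their Poisson suspensions have no
non-trivial infinitely divisible joining. We remove infinite divisibility
from this statement when one transformation has a spectral type singular to
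its higher convolution powers and countably many eigenvalues, the other one
being arbitrary. The condition on eigenvalues is necessary. Under the
spectral condition alone, we show that two uncorrelated stationary copies
of the Poisson process are independent.
\end{abstract}

\maketitle

\section{Introduction}

The Poisson suspension turns a transformation $T$ preserving an infinite
measure into a probability preserving transformation $T_*$, and it turns
joinings of two bases into joinings of their suspensions. Roy \cite{Roy}
identified the joinings built in this way as the infinitely divisible (ID)
ones; see also \cite{DFLP}. He deduced that two ergodic transformations are
strongly disjoint, in the sense of Aaronson, exactly when their suspensions
are ID-disjoint, that is, have no ID joining other than the product
\cite[Theorem 4.8]{Roy}. This gives no information on the other joinings.
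One would like to replace ID-disjointness by disjointness in the usual
sense, at least in zero entropy, since two systems of positive entropy are
never disjoint.

We do so under the condition used in the last section of \cite{Roy}: the
maximal spectral type of $T$ is singular to its higher convolution powers.
Suppose that $T$ satisfies it and has countably many
$L^\infty$-eigenvalues, as a generic $T$ does. Theorem \ref{thm:main} says
that, for \emph{every} ergodic $S$, the suspensions $T_*$ and $S_*$ are
disjoint if and only if $T$ and $S$ are strongly disjoint. The assumption
on eigenvalues can be dropped if $S$ also satisfies the spectral condition,
or if $S_*$ is mildly mixing. No relation between the spectra of $T$ and
$S$ is required.

For arbitrary $S$, the assumption on eigenvalues is exactly the right one.
Every $T$ with uncountably many eigenvalues is strongly disjoint from some
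ergodic $S$ such that $T_*$ and $S_*$ are not disjoint (Theorem
\ref{thm:sharp}). In particular, the equivalence is false in the class of
zero entropy suspensions, and even in the class of rigid ones.

The main step is Theorem \ref{thm:indep}. Under the spectral condition, a
joining of $T_*$ with any probability preserving system is the product as
soon as that system is orthogonal to the first chaos. The closest earlier
results are the following. Parreau and Roy \cite{PR} showed that a
conditional expectation which preserves every chaos and vanishes on the
first one is trivial. Janvresse, Roy and de la Rue \cite{JRR1,JRR2} treated
bases with a property of minimal self-joinings type. They proved that all
ergodic self-joinings of the suspension are then Poissonian, and derived
the conclusion of Theorem \ref{thm:indep} for these bases, along with
several disjointness results. In both cases every chaos is under control.
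Our condition isolates only the first chaos, and all the others may have
absolutely continuous spectrum, as in the examples of Ryzhikov \cite{Ryz}.
We reach them through a monotonicity property of thinnings and an entropy
estimate. The latter uses the random sampling device known as the pinning
lemma \cite{Mon,RT}.

We do not classify the joinings of two non-disjoint suspensions, and we do
not know how far the spectral condition can be weakened. For instance, we
leave open whether the equivalence holds for all pairs of mixing
suspensions with singular spectrum.

\section{Poisson suspensions}

\subsection{Poisson processes, chaoses, Campbell spaces}

A \emph{base} is an invertible ergodic measure preserving system
$(X,\mathcal A,\mu,T)$ on a standard $\sigma$-finite space, with $\mu$
infinite and continuous. It is conservative. Its maximal spectral type
$\sigma_T$ is a continuous measure on $\TT=\mathbb R/\mathbb Z$, which we
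take symmetric. We write $\mathcal A_f$ for the sets of finite measure and
$(X^*,\mathcal A^*,\mu^*,T_*)$ for the Poisson suspension. Two bases
$(X,\mathcal A,\mu,T)$ and $(Y,\mathcal B,\nu,S)$ are \emph{strongly
disjoint} if they have no $(c_1,c_2)$-joining, that is, no
$T\times S$-invariant measure with marginals $c_1\mu$ and $c_2\nu$, where
$0<c_1,c_2<\infty$.

A \emph{Poisson process over $T$} is a random configuration $N$, defined on
a standard probability preserving system $(\Omega,\PP,\theta)$, which has
law $(c\mu)^*$ for some $c>0$ and satisfies $N\circ\theta=T_*N$. We view it
both as a measure and as a set, and write $\widetilde N(f)$ for the centered
integral of $f\in L^2(\mu)$. Processes considered together are defined on
the same system. We freely extend this system by attaching independent
marks to the points; the marks travel with the points.

We refer to \cite{LP} for the colouring theorem, the Mecke formula and the
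chaos decomposition. The $n$-th chaos of $N$ is spanned by the multiple
integrals $I_n(f^{\otimes n})$, where by polarization it is enough to take
for $f$ the finite sums of indicators of sets in $\mathcal A_f$. Its
spectral type is $\sigma_T^{*n}$. We will consider bases such that
\begin{equation}\label{eq:sing}
\sigma_T\perp\sigma_T^{*n}\qquad\text{for all }n\ge2 .
\end{equation}
This holds in particular if $T_*$ has simple spectrum. Under property
\eqref{eq:sing}, a square integrable function of $N$ whose spectral measure
is absolutely continuous with respect to $\sigma_T$ belongs to the first
chaos. Recall also that a conditional expectation on an invariant
$\sigma$-algebra can only decrease spectral measures.

The \emph{Campbell space} of a Poisson process $M$ over $T$ is the set of
pairs $(\omega,y)$ with $y\in M(\omega)$, endowed with the $\sigma$-finite
measure $\E\sum_{y\in M}$. This measure is preserved by $\theta\times T$.
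The letter $U$ denotes the Koopman operator of whichever system is under
consideration.

\subsection{Eigenvalues of the base}

Let $e(T)\subset\TT$ be the group of $L^\infty$-eigenvalues of $T$. It is a
Borel set, and translation by its elements preserves the class of
$\sigma_T$. By the ergodic multiplier theorem \cite[Section 2.7]{Aar}, the
product of $T$ with a probability preserving system is ergodic if and only
if the reduced spectral type of that system vanishes on $e(T)$. We also
need the following results of Meyerovitch \cite[Theorem 1.2 and Section
5]{Mey}.

\begin{thm}\label{thm:mey}
Let $T$ be a base. Then $T\times T_*$ is ergodic. Moreover, if $k\ge0$ is a
$T\times T$-invariant function such that $\int k(x,x')\,\mu(dx')<\infty$
for almost every $x$, then $k=0$ $\mu\otimes\mu$-almost everywhere.
\end{thm}

\begin{lem}\label{lem:dicho}
Let $T$ and $S$ be bases. The product $T\times S_*$ is ergodic if and only
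if $\sigma_S$ vanishes on every coset of $e(T)$. At least one of
$T\times S_*$ and $S\times T_*$ is ergodic.
\end{lem}

\begin{proof}
If $\sigma_S$ vanishes on all cosets of $e(T)$, so do its convolution
powers. If it charges one coset, it charges the opposite one, and
$\sigma_S^{*2}(e(T))>0$. This gives the first assertion.

Suppose that neither product is ergodic. Then $\sigma_S$ charges a coset of
$e(T)$, hence all the translates of this coset by $e(S)$. Only countably
many of them can be distinct, so $e(S)$ is covered by countably many cosets
of $e(T)$. Since $\sigma_T$ charges a coset of $e(S)$, it charges a coset of
$e(T)$. This contradicts the ergodicity of $T\times T_*$.
\end{proof}

\subsection{The covariance of a self-joining}

The next lemma is a form of \cite[Proposition 4.4]{Roy}. That proposition
says that a Markov operator between Poisson spaces which, together with its
adjoint, maps first chaos into first chaos induces a sub-Markov operator
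$Q$ between the bases: $Q\ge0$, $Q1\le1$ and $Q^*1\le1$.

\begin{lem}\label{lem:cov}
Let $T$ have property \eqref{eq:sing}, and let $N$ and $M$ be Poisson
processes over $T$, of intensities $c\mu$ and $c'\mu$. The formula
$\gamma(A\times B)=\Cov(N(A),M(B))$ defines an invariant positive measure,
whose marginals satisfy $\gamma_1\le c\mu$ and $\gamma_2\le c'\mu$. It is
carried by an invariant Borel set $\Gamma$ with $\mu\otimes\mu(\Gamma)=0$.
For every measurable $\Psi\ge0$,
\begin{equation}\label{eq:palm}
\begin{split}
\E\sum_{y\in M}\Psi(y,N)={}&\int\E\Psi(y,N)\,(c'\mu-\gamma_2)(dy)\\
&+\int\E\Psi(y,N+\delta_x)\,\gamma(dx,dy).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:sing}, $\E[\widetilde M(g)\mid N]=\widetilde N(Qg)$ for some
operator $Q$, and likewise with $N$ and $M$ exchanged. Hence $Q$ is
sub-Markov, and $\gamma(A\times B)=c\int_AQ1_B\,d\mu$ is a measure with the
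stated marginals. Its absolutely continuous part is invariant, so it
vanishes by Theorem \ref{thm:mey}. We take for $\Gamma$ the union of the
iterates of a $\mu\otimes\mu$-null set carrying $\gamma$. For bounded $F$,
the Mecke formula gives
\[
\E\bigl[F(N)\widetilde M(1_B)\bigr]
=\E\bigl[F(N)\widetilde N(Q1_B)\bigr]
=\int_{X\times B}\E\bigl[F(N+\delta_x)-F(N)\bigr]\,\gamma(dx,dy).
\]
This is \eqref{eq:palm} for $\Psi=1_B\otimes F$, which suffices.
\end{proof}

We call $x\in N$ and $y\in M$ \emph{partners} if $(x,y)\in\Gamma$. Almost
every section of $\Gamma$ is $\mu$-null, hence almost surely avoided by a
Poisson process. Formula \eqref{eq:palm} and its symmetric version
therefore have the following consequences. Each point has at most one
partner, and the pairs of partners have intensity $\gamma$. If $N^y$
denotes $N$ with the partner of $y$ removed, when there is one, then
$(y,N^y)$ has distribution $c'\mu\otimes(c\mu)^*$ on the Campbell space of
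$M$.

We say that $N$ and $M$ are \emph{uncorrelated} if $\gamma=0$. In that case
$\E[M(B)\mid N]=c'\mu(B)$ for all $B\in\mathcal A_f$.

\section{Independence and the first chaos}

In this section $T$ has property \eqref{eq:sing}, $M$ is a Poisson process
over $T$ of intensity $\mu$, and $f$ is a finite sum of indicators of sets
in $\mathcal A_f$.

\subsection{Thinning}

Give the points of $M$ independent labels, uniform in $[0,1]$. For
$0<t<1$, let $M_t$ be the configuration of the points with label at most
$t$, the labels being forgotten, and let $M^t=M-M_t$. Let $\mathcal E$ be
an invariant $\sigma$-algebra of the unlabelled system $\Omega$, and put
$\mathcal F_t=\mathcal E\vee\sigma(M_t)$. For $Z\in L^2(\Omega)$ we write
\[
\E[Z\mid\mathcal F_t]=Z_t[M_t],
\]
leaving the dependence on $\mathcal E$ implicit.

Let $\mathbf y$ run over $n$-tuples of distinct points and put
$\delta_{\mathbf y}=\sum_i\delta_{y_i}$. Conditioning on $\omega$ shows
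that, for $\Psi\ge0$,
\begin{equation}\label{eq:move}
\E\sum_{\mathbf y\subset M^t}\Psi(\omega,\mathbf y,M_t+\delta_{\mathbf y})
=\Bigl(\frac{1-t}{t}\Bigr)^n\,
\E\sum_{\mathbf y\subset M_t}\Psi(\omega,\mathbf y,M_t).
\end{equation}
Thus an almost sure property of $(\omega,M_t)$ remains true when finitely
many points are moved from $M^t$ to $M_t$. It also follows that
\begin{equation}\label{eq:add}
\E\sum_{\mathbf y\subset M^t}\phi\,Z
=\E\sum_{\mathbf y\subset M^t}\phi\,Z_t[M_t+\delta_{\mathbf y}]
\end{equation}
for every bounded $\mathcal F_t\otimes\mathcal A^{\otimes n}$-measurable
$\phi$ which vanishes unless $\mathbf y\in B^n$, where $B\in\mathcal A_f$.
On the Campbell space of $M^t$, define
\[
D_tZ=Z_t[M_t+\delta_y]-Z_t[M_t].
\]
The map $D_t$ is linear and commutes with $U$. The next lemma says that
revealing one more point of $M$ can only lower the conditional intensity of
a process uncorrelated with $M$, whatever $\mathcal E$ may be.

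\begin{lem}\label{lem:mono}
Let $N$ be a Poisson process over $T$, uncorrelated with $M$, and let
$a=\widetilde N(f)$. Then $D_ta\le0$ for almost every $t$.
\end{lem}

\begin{proof}
We first bound $D_tZ$ for a real $Z\in L^2(\Omega)$. Put
$v_Z(t)=\|Z_t[M_t]\|_2^2$. For $s>t$, the configuration $M_t$ is a thinning
of $M_s$, conditionally independent of $\omega$ given $M_s$. Hence
$\E[Z\mid\mathcal F_s\vee\mathcal F_t]=Z_s[M_s]$ and
\[
\|Z_s[M_s]-Z_t[M_t]\|_2^2=v_Z(s)-v_Z(t).
\]
Take $\phi$ as in \eqref{eq:add} with $n=1$. Put
$V=\sum_{y\in M_s-M_t}\phi(y)$ and $\eta=(s-t)/(1-t)$. Then
\[
\E\bigl[(Z_s[M_s]-Z_t[M_t])V\bigr]=\E\bigl[(Z-Z_t[M_t])V\bigr]
=\eta\langle D_tZ,\phi\rangle,
\]
while $\E V^2=\eta\|\phi\|_2^2+O(\eta^2)$. We apply the Cauchy--Schwarz
inequality, let $s\downarrow t$, and then let $\phi$ run through
truncations of $D_tZ$. This gives
\begin{equation}\label{eq:bessel}
\|D_tZ\|_2^2\le v_Z'(t)\ \text{ for almost every }t,\qquad
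\int_0^1v_Z'(t)\,dt\le\|Z\|_2^2 .
\end{equation}

Fix $B\in\mathcal A_f$ and let $\tau=\sigma_{1_B}*\sigma_a$ be the
convolution of the spectral measures of $1_B$ and $a$. By \eqref{eq:sing},
$\tau\perp\sigma_a$. So there are trigonometric polynomials $p_j$, with
real coefficients, such that
\[
\sum_j\|1-p_j\|^2_{L^2(\sigma_a)}<\infty,\qquad\|p_j\|_{L^2(\tau)}\to0 .
\]
Apply \eqref{eq:bessel} to $a$ and to each $a-p_j(U)a$. For almost every
$t$ we find that $D_ta\in L^2$ and $p_j(U)D_ta\to D_ta$ in $L^2$. Fix such
a $t$. Then $D_ta$ is orthogonal to every vector $\psi$ with
$\sigma_\psi\le4\tau$, because $p_j(U)^*\psi\to0$.

By forming the relatively independent product over $\mathcal F_t$, we add a
second copy $N'$ of $N$, conditionally independent of the labelled system
given $\mathcal F_t$. Put $a'=\widetilde{N'}(f)$ and apply Lemma
\ref{lem:cov} to $(N',M^t)$. On the Campbell space of $M^t$, let
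$\pi=f(x)$ if $y$ has a partner $x\in N'$, and $\pi=0$ otherwise. Then
$\pi\ge0$, $\pi\in L^2$ and $\sigma_\pi\ll\sigma_T$. By the remarks
following Lemma \ref{lem:cov}, applied to $(N,M^t)$ and to $(N',M^t)$, both
$1_B(y)\,a$ and $1_B(y)(a'-\pi)$ have spectral measure $(1-t)\tau$.

Let $P$ be the conditional expectation of the Campbell space on the
invariant $\sigma$-finite $\sigma$-algebra $\mathcal F_t\otimes\mathcal A$.
We have $Pa=a_t[M_t+\delta_y]$ by \eqref{eq:add}, and $Pa'=a_t[M_t]$ by
conditional independence. Therefore
\[
\psi:=1_B(y)(D_ta+P\pi)=P\bigl(1_B(y)\,a-1_B(y)(a'-\pi)\bigr)
\]
satisfies $\sigma_\psi\le4\tau$. It is orthogonal to $D_ta$, and also to
$P\pi$ since $\tau\perp\sigma_T$. Hence
$\|\psi\|_2^2=\langle\psi,D_ta+P\pi\rangle=0$, and $D_ta=-P\pi\le0$ for
$y\in B$. Countably many sets $B$ cover $X$.
\end{proof}

\begin{prop}\label{prop:tail}
Let $N$ be a Poisson process over $T$ and $a=\widetilde N(f)$. Assume that
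\begin{enumerate}
\item $\E[M(B)\mid\mathcal E\vee\sigma(N)]=\mu(B)$ for all
$B\in\mathcal A_f$;
\item $\E[a\mid\mathcal F_t]\to\hat a$ in $L^1$ as $t\to0$, where $\hat a$
is $\mathcal E$-measurable.
\end{enumerate}
Then $\E[a\mid\mathcal E\vee\sigma(M)]=\hat a$.
\end{prop}

\begin{proof}
Necessarily $\hat a=\E[a\mid\mathcal E]$. As $a\in L^4$, the convergence in
(2) holds in $L^2$. Let $G(M)$ be the number of $n$-tuples of distinct
points of $M$ in $B_1\times\dots\times B_n$, where $B_i\in\mathcal A_f$, and
let $b$ be $\mathcal E$-measurable with $0\le b\le1$. By (1), Lemma
\ref{lem:mono} applies. Moving points one at a time, as \eqref{eq:move}
allows, we get $a_t[M_t+\delta_{\mathbf y}]\le a_t[M_t]$ for almost every
$t$. Then \eqref{eq:add} gives $\E[(a-a_t[M_t])\,b\,G(M^t)]\le0$. Letting
$t\to0$,
\[
\E\bigl[(a-\hat a)\,b\,G(M)\bigr]\le0 .
\]
The same holds with $1-b$ in place of $b$. Now $\E[a-\hat a\mid M]$ belongs
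to the first chaos of $M$ by \eqref{eq:sing}, and it is orthogonal to this
chaos by (1). So it vanishes, the two non-positive expectations add up to
zero, and both are zero. The functions $G(M)$ and the constants span a
dense subspace of $L^2(\sigma(M))$, which ends the proof.
\end{proof}

\subsection{Sampling}

From now on $N$ has intensity $\mu$ and is uncorrelated with $M$. Fix
$n\ge1$ and a bounded function $G$ of $M$. Colour the points of $N$
independently and uniformly with $n$ colours. This splits $N$ into
independent Poisson processes $N_1,\dots,N_n$. Put
$a^i(z)=\widetilde N_i(f\circ T^z)$ for $z\in\mathbb Z$, and $a^i=a^i(0)$.
These are discrete random variables, with the same finite entropy $h$.
Expanding the product gives
\begin{equation}\label{eq:chaos}
\E[a^1\cdots a^n\mid N,M]=n^{-n}I_n(f^{\otimes n}).
\end{equation}
Our aim is to show that $\E[a^1\cdots a^n\,G]=0$. We cannot check
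assumption (2) of Proposition \ref{prop:tail} when $\mathcal E$ is
generated by $N_2,\dots,N_n$. Instead we reveal all the colours gradually,
at the same speed.

Let $L\ge1$. For each colour $i$, take auxiliary random variables $u_i$ and
$w_{i,1},w_{i,2},\dots$ uniform in $\{0,\dots,L-1\}$ and, for $k\ge0$, a
variable $m_{i,k}$ uniform in $\{2^k-1,\dots,2^{k+1}-2\}$. They are all
independent, and independent of everything else. The $l$-th \emph{sample}
of colour $i$ is $a^i(w_{i,l}-u_i)$. Let $\mathcal S^i_k$ be generated by
the auxiliary variables of colour $i$ and its first $m_{i,k}$ samples, and
put
\[
a^i_k(z)=\E[a^i(z)\mid\mathcal S^i_k],\qquad a^i_k=a^i_k(0).
\]
The martingales $(a^i_k)_{k\ge0}$, $1\le i\le n$, are independent and have
the same law. They start from $0$. They converge in $L^2$ to
$a^i_\infty:=a^i$, since the site $0$ is eventually sampled.

\begin{lem}\label{lem:sample}
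Let $\epsilon_L$ be the supremum of
$\bigl|\E[(a^1-a^1_{k_1})\,a^2_{k_2}\cdots a^n_{k_n}\,G]\bigr|$ over all
integers $k_1,\dots,k_n\ge0$ such that $k_i\le k_1+1$ for every $i$. Then
$\epsilon_L\to0$ as $L\to\infty$.
\end{lem}

\begin{proof}
Choose such integers for each $L$. Write $k=k_1$, $m=m_{1,k}$, and let
$\xi=(a^i_{k_i}(z))_{i,z}$, a random element of
$(\mathbb R^n)^{\mathbb Z}$. We first prove that, when $1/t$ is an integer,
\begin{equation}\label{eq:small}
\bigl\|\E[a^1\mid\xi,M_t]-a^1_k\bigr\|_1\le C\sqrt t,
\end{equation}
where $C$ depends only on $n$ and $f$.

Let $\mathcal U$ denote all the auxiliary variables. Let
$W=(W_1,\dots,W_{2^{k+2}})$ be the first $2^{k+2}$ samples of colour $1$,
and let $W'$ consist of the first $2^{k+2}$ samples of each other colour.
Then $\xi$ is a function of $\mathcal U$, $W_1,\dots,W_m$ and $W'$.
Consider the conditional mutual information
\[
\mathcal I=I(a^1;W',M_t\mid\mathcal U,W_1,\dots,W_m).
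\]
It is an average of non-negative numbers over the values of $\mathcal U$.
By stationarity, none of these numbers changes if all sites are translated
by $u_1$. After this translation, $a^1$ becomes $a^1(u_1)$, and colour $i$
is sampled at the sites $w_{i,l}+d_i$, where $d_i=u_1-u_i$. The law of
$(u_1,d_2,\dots,d_n)$ is at most $2^{n-1}$ times the uniform law on
$\{0,\dots,L-1\}\times\{1-L,\dots,L-1\}^{n-1}$. At the cost of this factor,
we may fix $d=(d_i)$ and take $u_1$ uniform. We may then replace $u_1$ by
the next sampling site $w_{1,m+1}$, that is, $a^1(u_1)$ by $W_{m+1}$.
Averaging over the $2^k$ values of $m$ and using the chain rule, we obtain
\[
\mathcal I\le2^{n-1-k}\max_dI(W;W',M_t\mid w)
\le2^{n-1-k}\max_dI(W,W';M_t\mid w),
\]
where $w=(w_{i,l})$. The second inequality holds because $W$ and $W'$ are
independent given $w$.

The labels split $M$ into $1/t$ independent processes, each of which has
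the same joint law with $(w,W,W')$ as $M_t$. Mutual information is
superadditive over independent variables, so
\[
I(W,W';M_t\mid w)\le t\,H(W,W'\mid w)\le t\,n\,2^{k+2}h .
\]
Hence $\mathcal I\le2^{n+1}nht$. For probability densities $p,q$ and a
function $g$, we have
\[
\Bigl|\int g\,(p-q)\Bigr|^2
\le2\int g^2(p+q)\cdot\int(\sqrt p-\sqrt q)^2
\le2\int g^2(p+q)\cdot\int p\log\frac pq .
\]
Apply this to the conditional laws of $a^1$ given
$(\mathcal U,W_1,\dots,W_m)$, with and without $(W',M_t)$. The two
conditional expectations of $a^1$ differ by at most
$2\|a^1\|_2\sqrt{\mathcal I}$ in $L^1$. The second one is $a^1_k$, which is
a coordinate of $\xi$. This proves \eqref{eq:small}.

We now let $L\to\infty$. Put a Polish topology on the configuration space,
and let $\rho_L$ be the law of $(N_1,M,\xi)$. The law of $(N_1,M)$ does not
depend on $L$, and the coordinates of $\xi$ have uniformly bounded moments
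of all orders. So every subsequence of $(\rho_L)$ has a further subsequence
converging weakly to some $\rho$. For the same reasons, the convergence
extends to the test functions $F(N_1,M)\psi(\xi)$, where $F\in L^2$ and
$\psi$ is a continuous function of finitely many coordinates, of polynomial
growth. Shifting $(N_1,M,\xi)$ amounts to replacing each $u_i$ by $u_i+1$,
which changes $\rho_L$ by at most $n/L$ in total variation. Thus $\rho$ is
invariant.

Under $\rho$, let $\mathcal E=\sigma(\xi)$ and let $\hat a$ be the
coordinate of $\xi$ of index $(1,0)$. We check the assumptions of
Proposition \ref{prop:tail} for $N_1$. The identity
$\E[M(B)\mid N_1,\xi]=\mu(B)$ holds under $\rho_L$, because $(N_1,\xi)$ is
conditionally independent of $M$ given $N$. It passes to the limit, which
gives (1). The left side of \eqref{eq:small} is the supremum of
\[
\sum_j\E\bigl[(a^1-\hat a)\,\psi_j(\xi)\,\PP(M_t\in C_j\mid M)\bigr]
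\]
over finite measurable partitions $(C_j)$ of $X^*$ and continuous functions
$\psi_j$ of finitely many coordinates with $|\psi_j|\le1$. Hence
\eqref{eq:small} also passes to the limit. Its left side is non-decreasing
in $t$, so (2) holds.

Proposition \ref{prop:tail} gives $\E_\rho[a^1-\hat a\mid\xi,M]=0$. The
expectation in the statement therefore tends to $0$ along the subsequence.
As the integers $k_i$ and the initial subsequence were arbitrary,
$\epsilon_L\to0$.
\end{proof}

\subsection{Uncorrelated joinings}

\begin{thm}\label{thm:indep}
Let $T$ be a base with property \eqref{eq:sing}. Two uncorrelated Poisson
processes over $T$, of intensity $\mu$, are independent.

More generally, let $N$ be such a process and let $\mathcal W$ be an
invariant $\sigma$-algebra of the system on which it is defined. If
$\E[N(A)\mid\mathcal W]=\mu(A)$ for all $A\in\mathcal A_f$, then $N$ is
independent of $\mathcal W$.
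\end{thm}

\begin{proof}
We keep the above notation. The sequence $v(k)=\E(a^i_k)^2$ increases from
$0$ to $v(\infty)=\E(a^i)^2$, and this limit does not depend on $L$. Fix
$\delta>0$. For each positive multiple of $\delta$ smaller than
$v(\infty)$, mark the first $k$ at which $v$ exceeds it, and mark $k-1$.
Together with $0$ and $\infty$, this gives indices
$0=r_0<r_1<\dots<r_J=\infty$ with $J\le2v(\infty)/\delta+1$. For each $j$,
either $v(r_j)-v(r_{j-1})\le\delta$, in which case we call $j$
\emph{light}, or $r_j=r_{j-1}+1$.

Put $\Delta^i_j=a^i_{r_j}-a^i_{r_{j-1}}$. The terms of the expansion
\[
a^1\cdots a^n=\sum_{j_1,\dots,j_n}\Delta^1_{j_1}\cdots\Delta^n_{j_n}
\]
are orthogonal. Consider those in which the largest index is light and
occurs at least twice. Their sum has squared norm at most
$n^2\delta\,v(\infty)^{n-1}$. Group the other terms according to the
largest index $j$ and the first colour $i$ at which it occurs. Each group
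adds up to
\[
\Delta^i_j\prod_{l<i}a^l_{r_{j-1}}\prod_{l>i}a^l_{r},
\]
where $r=r_{j-1}$ if $j$ is light and $r=r_{j-1}+1$ otherwise. Write
$\Delta^i_j=(a^i-a^i_{r_{j-1}})-(a^i-a^i_{r_j})$ and apply Lemma
\ref{lem:sample}, with colour $i$ in the role of colour $1$. We get
\[
\bigl|\E[a^1\cdots a^n\,G]\bigr|
\le2nJ\epsilon_L+n\|G\|_2\sqrt{\delta\,v(\infty)^{n-1}} .
\]
Letting $L\to\infty$ and then $\delta\to0$ shows that the left side is
zero. By \eqref{eq:chaos}, $G$ is orthogonal to every chaos of $N$ of
positive order. Thus $N$ and $M$ are independent.

For the second assertion, take two copies of $N$ which are conditionally
independent given $\mathcal W$. They are uncorrelated, hence independent.
So $\|\E[F(N)\mid\mathcal W]\|_2^2=(\E F(N))^2$ for every bounded real $F$,
and $\E[F(N)\mid\mathcal W]$ is constant.
\end{proof}

\begin{cor}
If $T$ has property \eqref{eq:sing}, then $T_*$ is disjoint from every
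probability preserving system whose maximal spectral type is singular to
$\sigma_T$.
\end{cor}

\begin{rem*}
Theorem \ref{thm:indep} has no Gaussian counterpart. A centered Gaussian
process and its product with an independent symmetric sign are uncorrelated
and dependent, whatever the spectral measure.
\end{rem*}

\section{Strong disjointness and disjointness}

In this section $(X,\mathcal A,\mu,T)$ and $(Y,\mathcal B,\nu,S)$ are two
bases.

\subsection{Equivariant maps between configurations}

A joining of the bases will be obtained by matching points of one Poisson
process with points of the other. We first show that the matching is
automatically one-to-one. Property \eqref{eq:sing} is not needed for this.

\begin{lem}\label{lem:overlap}
Assume that $T\times S_*$ is ergodic. Let $(\hat Y,\hat\nu,\hat S)$ be a
measure preserving extension of $(Y,\nu,S)$, let $g\in L^2(\hat\nu)$ and
$A\in\mathcal A_f$. Then, as $L\to\infty$,
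\[
\int_X\Bigl\|\sum_{z=0}^{L-1}1_A(T^zx)\,g\circ\hat S^z\Bigr\|_2\,\mu(dx)
=o(L).
\]
\end{lem}

\begin{proof}
The integral is at most $L\mu(A)\|g\|_2$. By approximation and domination,
we may therefore assume that $\hat Y=Y$ and $g=1_B$ with
$B\in\mathcal B_f$. On $(Y^*,\nu^*)$, with canonical process $M$, put
\[
Z_x=\sum_{z=0}^{L-1}1_A(T^zx)\,\widetilde M(1_B\circ S^z).
\]
We must estimate $\int\|Z_x\|_2\,d\mu$. Now $Z_x$ is a Birkhoff sum, for
$T\times S_*$, of an integrable function with zero integral. By ergodicity
and the Hahn--Banach theorem, such a function is an $L^1$-limit of
coboundaries. Hence $\int\|Z_x\|_1\,d\mu=o(L)$. The triangle inequality
gives $\int\|Z_x\|_4\,d\mu=O(L)$. We conclude with
$\|Z_x\|_2\le\|Z_x\|_1^{1/3}\|Z_x\|_4^{2/3}$ and H\"older's inequality.
\end{proof}

\begin{prop}\label{prop:inj}
Assume that $T\times S_*$ is ergodic. Let $N$ and $M$ be Poisson processes
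over $T$ and $S$, of intensities $\mu$ and $\nu$. Let $\varphi_\omega$ be a
measurable family of maps from a subset of $N(\omega)$ to $M(\omega)$, such
that $\varphi_{\theta\omega}\circ T=S\circ\varphi_\omega$. Then
$\varphi_\omega$ is almost surely injective.
\end{prop}

\begin{proof}
Fix $A\in\mathcal A_f$, and let $\kappa$ be the expected number of ordered
pairs of distinct points of $N\cap A$ with the same image. We show that
$\kappa=0$.

Split $N=N'+N''$ by fair coins, and give the points of $M$ independent fair
signs $\varepsilon_y$. Put $\varepsilon_x=\varepsilon_{\varphi(x)}$, or
$\varepsilon_x=0$ if $\varphi(x)$ is undefined. Define vectors of
$\mathbb R^L$ by
\[
u_x=\bigl(1_A(T^zx)\bigr)_{0\le z<L},\qquad
\alpha=\sum_{x\in N'}\varepsilon_xu_x,
\]
and put $F_\beta(x)=|\langle u_x,\beta\rangle|$ for $\beta\in\mathbb R^L$.
The vector $\alpha$ belongs to the finite set $\mathcal K$ of all sums
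$\sum_{x\in N'}c_xu_x$ with $c_x\in\{-1,0,1\}$, and $\mathcal K$ is
independent of $N''$. By stationarity,
\begin{equation}\label{eq:pairs}
\frac{L\kappa}4=\E\sum_{x\in N''}\varepsilon_x\langle u_x,\alpha\rangle
\le\frac12\,\E\int F_\alpha\,d\mu
+\E\max_{\beta\in\mathcal K}\widetilde{N''}(F_\beta).
\end{equation}

Let $\hat S$ be the transformation of the Campbell space of $M$, the signs
being left out, and let $g(\omega,y)$ be the number of points of $N'\cap A$
sent to $y$. Then $\|g\|_2^2\le\E N(A)^2$, and averaging over the signs
gives
\[
\E F_\alpha(x)^2=\Bigl\|\sum_{z=0}^{L-1}1_A(T^zx)\,g\circ\hat S^z\Bigr\|_2^2 .
\]
By Lemma \ref{lem:overlap}, the first term on the right of \eqref{eq:pairs}
is $o(L)$.

In the second term, Jensen's inequality allows us to replace
$\widetilde{N''}$ by the difference between $N''$ and an independent copy.
This difference is a Poisson process $\bar N$ of intensity $\mu$ carrying
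independent fair signs $\zeta_x$, the whole being independent of $N'$. We
use the contraction principle \cite[Theorem 4.12]{LT}: for a bounded set of
vectors $(s_x)$,
$\E\sup|\sum\zeta_x|s_x||\le2\,\E\sup|\sum\zeta_xs_x|$. The second term is
thus at most
\begin{align*}
2\,\E\max_{\beta\in\mathcal K}
\Bigl|\sum_{x\in\bar N}\zeta_x\langle u_x,\beta\rangle\Bigr|
&=2\,\E\sum_{x'\in N'}
\Bigl|\sum_{x\in\bar N}\zeta_x\langle u_x,u_{x'}\rangle\Bigr|\\
&\le\int\Bigl(\int\langle u_x,u_{x'}\rangle^2\,\mu(dx)\Bigr)^{1/2}\mu(dx').
\end{align*}
As $T\times T_*$ is ergodic, this is $o(L)$ by Lemma \ref{lem:overlap} with
$S=T$. Hence $\kappa=0$.
\end{proof}

\subsection{Disjointness of the suspensions}

We can now strengthen \cite[Theorem 4.8]{Roy}.

\begin{thm}\label{thm:main}
Let $T$ be a base with property \eqref{eq:sing} and let $S$ be any base.
Assume one of the following:
\begin{enumerate}
\item[(a)] $e(T)$ is countable;
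\item[(b)] $S$ has property \eqref{eq:sing};
\item[(c)] $S_*$ is mildly mixing;
\item[(d)] $T\times S_*$ is ergodic.
\end{enumerate}
Then $T$ and $S$ are strongly disjoint if and only if $T_*$ and $S_*$ are
disjoint. In particular, $T_*$ and $S_*$ are disjoint as soon as they are
ID-disjoint.
\end{thm}

\begin{proof}
Condition (a) implies (d) by Lemma \ref{lem:dicho}, since $\sigma_S$ is
continuous. So does (c), because the product of a mildly mixing system with
a conservative ergodic one is ergodic \cite{FW}. Under (b), Lemma
\ref{lem:dicho} gives (d) after possibly exchanging $T$ and $S$. We
therefore assume (d).

Disjointness of the suspensions implies strong disjointness by
\cite[Corollary 4.9]{Roy}. Conversely, let $(N,M)$ be a joining of $T_*$
and $S_*$ other than the product. By Theorem \ref{thm:indep},
$\E[N(A)\mid M]$ is non-constant for some $A\in\mathcal A_f$. Give the
points of $M$ independent fair signs $\varepsilon=(\varepsilon_y)$, which
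split $M$ into $M^+$ and $M^-$. Conditioning on $M^+$ sends each multiple
integral with respect to $M$ to the multiple integral of the same function
with respect to $M^+$. It is thus injective on $L^2(\sigma(M))$, and
$\E[N(A)\mid M^+]$ is non-constant.

Let $\mathsf P(M^+)$ be the conditional law of $N$ given $M^+$. Given
$(N,M,\varepsilon)$, draw $N^+$ and $N^-$ independently, with laws
$\mathsf P(M^+)$ and $\mathsf P(M^-)$. These are Poisson processes over $T$
of intensity $\mu$. They are independent, because $M^+$ and $M^-$ are. The
pairs $(N,N^+)$ and $(N,N^-)$ have the same law, and
\[
\Cov(N(A),N^+(A))=\Var\E[N(A)\mid M^+]>0 .
\]
Define partners as in Lemma \ref{lem:cov}, with the same set $\Gamma$ for
both pairs. For $x\in N$, let $h_x(\varepsilon)$ be the conditional
probability, given $(N,M,\varepsilon)$, that $x$ has a partner $x^+$ in
$N^+$. With positive probability, some $h_x$ is a non-zero element of
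$L^2(\{-1,1\}^M)$. The conditional probability that $x$ has both a partner
$x^+\in N^+$ and a partner $x^-\in N^-$ is
$h_x(\varepsilon)h_x(-\varepsilon)$.

Consider the invariant measure $\E\sum_x\delta_{(x^+,x^-)}$, the sum being
over the points with two partners. Distinct points have distinct partners.
So this measure is at most $\E[N^+\otimes N^-]=\mu\otimes\mu$, and its
first marginal is at most $\mu$. It vanishes by Theorem \ref{thm:mey}.
Hence $h_x(\varepsilon)h_x(-\varepsilon)=0$ almost surely, and $h_x$ is
non-constant whenever it is non-zero.

Expand $h_x=\sum_F\hat h_x(F)\prod_{y\in F}\varepsilon_y$ over the finite
subsets $F$ of $M$, and put
\[
q(x,y)=\sum_{F\ni y}\frac{\hat h_x(F)^2}{|F|},\qquad x\in N,\ y\in M .
\]
These weights are equivariant functions of $(N,M)$. The sum
$\sum_yq(x,y)$ is the variance of $h_x$. It is at most $1$, and with
positive probability it is positive for some $x$. Independently for each
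$x\in N$, set $\varphi(x)=y$ with probability $q(x,y)$, and leave
$\varphi(x)$ undefined with the remaining probability. By Proposition
\ref{prop:inj}, $\varphi$ is injective. Therefore
$\E\sum_x\delta_{(x,\varphi(x))}$ is a non-zero $T\times S$-invariant
measure whose marginals are at most $\mu$ and $\nu$. By ergodicity they are
multiples of $\mu$ and $\nu$, so $T$ and $S$ are not strongly disjoint.

The last assertion follows from \cite[Theorem 4.8]{Roy}.
\end{proof}

\subsection{Bases with uncountably many eigenvalues}

We use translations by elements of monothetic groups of the kind introduced
by Rolewicz \cite{Rol}; see \cite{AN} for related group rotations in
infinite measure. Let $\|\cdot\|$ be the distance to $0$ in $\TT$. Given
numbers $0<\ell_j\le1/2$, $j\ge1$, put
\[
Y_m=\TT^m\times\prod_{j>m}[0,\ell_j),\qquad Y=\bigcup_{m\ge0}Y_m .
\]
Let $\nu$ be the infinite measure on $Y$ equal to
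$\bigotimes_j\ell_j^{-1}dy_j$ on each $Y_m$, so that $\nu(Y_0)=1$. Let
$\mathcal G$ be the metric group of sequences $g=(g_j)$ in $\TT$ such that
$|g|=\sum_j\|g_j\|/\ell_j<\infty$. By the Borel--Cantelli lemma,
translation by $g\in\mathcal G$ maps almost every point of $Y$ into $Y$,
and it preserves $\nu$. Testing on product sets shows that this action is
strongly continuous on $L^1(\nu)$ and $L^2(\nu)$.

\begin{lem}\label{lem:rot}
If $\lambda\in\mathcal G$ generates a dense subgroup, the translation by
$\lambda$ is a base. This is the case if $1,\lambda_1,\lambda_2,\dots$ are
rationally independent and each $\|\lambda_{j+1}\|$ is below a positive
bound depending on $\lambda_1,\dots,\lambda_j$.
\end{lem}

\begin{proof}
By continuity, a set invariant under $\lambda$ is invariant under
$\mathcal G$, hence under all changes of finitely many coordinates. It is
trivial by the zero-one law.

Using Kronecker's theorem, choose increasing integers $n_j$ such that the
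points $k(\lambda_1,\dots,\lambda_j)$, $|k|\le n_j$, are $2^{-j}$-dense in
$\TT^j$ for $|\cdot|$. Require that
$n_j\|\lambda_{j+1}\|\le2^{-j}\ell_{j+1}$. For $|k|\le n_j$, the
coordinates of index greater than $j$ then contribute at most $2^{1-j}$ to
$|k\lambda|$. Density follows.
\end{proof}

\begin{thm}\label{thm:sharp}
Let $T$ be a base such that $e(T)$ is uncountable. There is a base $S$,
strongly disjoint from $T$, such that $T_*$ and $S_*$ are not disjoint.
\end{thm}

\begin{proof}
Take $\ell_j=1/2$ and fix a probability $\mu_0$ equivalent to $\mu$. We
choose inductively $\lambda_j\in e(T)$ as in Lemma \ref{lem:rot}, and maps
$e_j:X\to\TT$ such that $e_j\circ T=e_j+\lambda_j$ and
$\int\|e_j\|\,d\mu_0\le2^{-j}$. To do so at step $j$, consider uncountably
many eigenvalues which are distinct modulo the countable group of rational
combinations of $1,\lambda_1,\dots,\lambda_{j-1}$, each with an
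eigenfunction. By separability, two of these pairs are as close as we wish
in $\TT\times L^1(\mu_0;\TT)$, and we take their difference.

Let $R$ be the translation by $\lambda$ on $(Y,\nu)$. For almost every $x$,
the sequence $(e_j(x))_j$ belongs to $\mathcal G$. The sets
$C_x=Y_0+(e_j(x))_j$ satisfy
\[
\nu(C_x)=1,\qquad C_{Tx}=RC_x .
\]
The function $(x,M)\mapsto M(C_x)$ is non-constant and invariant under
$T\times R_*$. By Lemma \ref{lem:dicho}, $S=R\times T_*$ is therefore
ergodic. It is a base on $(Y\times X^*,\nu\otimes\mu^*)$.

A $(c_1,c_2)$-joining of $T$ and $S$ would project to a
$(c_1,c_2)$-joining $c_1\int\delta_{x'}\otimes\gamma_{x'}\,\mu(dx')$ of $T$
and $R$. The function $k(x,x')=\gamma_{x'}(C_x)$ would be invariant, with
$\int k(x,x')\,\mu(dx')=c_2/c_1$. This contradicts Theorem \ref{thm:mey},
so $T$ and $S$ are strongly disjoint.

A Poisson process over $S$ consists of a Poisson process $M$ over $R$ whose
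points $y$ carry independent configurations $\eta_y$ of law $\mu^*$. Take
one more independent configuration $\eta_0$ of law $\mu^*$. For $y\in M$,
let $D_y=\{x:C_x\cap M=\{y\}\}$, and let $D_0$ be the complement of the
union of these disjoint sets. Put
\[
N=\eta_0|_{D_0}+\sum_{y\in M}\eta_y|_{D_y}.
\]
The construction is equivariant and, given $M$, the law of $N$ is $\mu^*$.
So we have a joining of $T_*$ and $S_*$. Since $\PP(x\notin D_0)=e^{-1}$,
with positive probability $N$ meets the countable set
$\bigcup_{y\in M}\eta_y$. Under the product joining, this would have
probability zero.
\end{proof}

\begin{cor}
Let $T$ be a base with property \eqref{eq:sing}. The following are
equivalent:
\begin{enumerate}
\item for every base $S$, the suspensions $T_*$ and $S_*$ are disjoint if
and only if $T$ and $S$ are strongly disjoint;
\item $e(T)$ is countable.
\end{enumerate}
\end{cor}

\subsection{An example}

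Both cases of the corollary occur. Take $\ell_j=4^{-j}$, and let $T$ be the
translation by an element $\lambda$ given by Lemma \ref{lem:rot}. The
Koopman operator of the translation by $\ell_j/2$ in the $j$-th coordinate
tends weakly to $\frac12\mathrm{Id}$ as $j\to\infty$. Hence
$\frac12\mathrm{Id}$ is a weak limit of powers of $U_T$. The corresponding
characters tend weakly to $2^{-n}$ in $L^2(\sigma_T^{*n})$, so $T$ has
property \eqref{eq:sing}. For every set $J$ of indices,
$x\mapsto\sum_{j\in J}x_j$ is an eigenfunction, with eigenvalue
$\sum_{j\in J}\lambda_j$. If the $\|\lambda_j\|$ decrease fast enough,
these eigenvalues are distinct and $e(T)$ is uncountable.

For this $T$, the proof of Theorem \ref{thm:sharp} works with $e_j(x)=x_j$
and the same $\lambda$. Indeed, the group associated with $\ell_j=4^{-j}$
embeds continuously and densely in the one associated with $\ell_j=1/2$.
Along a sequence $n_i\to\infty$ such that $n_i\lambda\to0$ in the first
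group, $T$ and $R$ are both rigid. So are $T_*$, $S=R\times T_*$ and $S_*$.
We thus have two strongly disjoint bases whose suspensions are not
disjoint, although both are rigid and hence have singular spectrum and zero
entropy.

On the other hand, having $\frac12\mathrm{Id}$ in the weak closure of the
powers is a conjugacy invariant $G_\delta$ condition in the group of
automorphisms of $(X,\mu)$. It is satisfied by the ergodic transformation
above, whose conjugacy class is dense, so it is generic. The ergodicity of
$T\times T$ is generic too \cite{Sac}, and it forces $e(T)=\{0\}$.
Consequently, for a generic $T$, the ergodic bases whose suspension is
disjoint from $T_*$ are exactly those which are strongly disjoint from $T$.

\begin{thebibliography}{99}

\bibitem{Aar} J. Aaronson, \emph{An introduction to infinite ergodic
theory}, Math. Surveys Monogr. 50, Amer. Math. Soc., 1997.

\bibitem{AN} J. Aaronson and M. Nadkarni, \emph{$L_\infty$ eigenvalues and
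$L_2$ spectra of non-singular transformations}, Proc. London Math. Soc. 55
(1987), 538--570.

\bibitem{DFLP} Y. Derriennic, K. Fr\k{a}czek, M. Lema\'nczyk and
F. Parreau, \emph{Ergodic automorphisms whose weak closure of off-diagonal
measures consists of ergodic self-joinings}, Colloq. Math. 110 (2008),
81--115.

\bibitem{FW} H. Furstenberg and B. Weiss, \emph{The finite multipliers of
infinite ergodic transformations}, Lecture Notes in Math. 668, Springer,
1978, 127--132.

\bibitem{JRR1} \'E. Janvresse, E. Roy and T. de la Rue, \emph{Poisson
suspensions and SuShis}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017),
1301--1334.

\bibitem{JRR2} \'E. Janvresse, E. Roy and T. de la Rue, \emph{Ergodic
Poisson splittings}, Ann. Probab. 48 (2020), 1266--1285.

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson
process}, Cambridge University Press, 2018.

\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach
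spaces}, Springer, 1991.

\bibitem{Mey} T. Meyerovitch, \emph{Ergodicity of Poisson products and
applications}, Ann. Probab. 41 (2013), 3181--3200.

\bibitem{Mon} A. Montanari, \emph{Estimating random variables from random
sparse observations}, European Trans. Telecommunications 19 (2008),
385--403.

\bibitem{PR} F. Parreau and E. Roy, \emph{Prime Poisson suspensions},
Ergodic Theory Dynam. Systems 35 (2015), 2216--2230.

\bibitem{RT} P. Raghavendra and N. Tan, \emph{Approximating CSPs with
global cardinality constraints using SDP hierarchies}, Proc. 23rd ACM-SIAM
Symposium on Discrete Algorithms, 2012, 373--387.

\bibitem{Rol} S. Rolewicz, \emph{Some remarks on monothetic groups},
Colloq. Math. 13 (1964), 27--28.

\bibitem{Roy} E. Roy, \emph{Poisson suspensions and infinite ergodic
theory}, Ergodic Theory Dynam. Systems 29 (2009), 667--683. Statements are
numbered as in arXiv:0801.2667.

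\bibitem{Ryz} V. V. Ryzhikov, \emph{Spectra and joint dynamics of Poisson
suspensions for rank-one automorphisms}, arXiv:2411.02024.

\bibitem{Sac} U. Sachdeva, \emph{On category of mixing in infinite measure
spaces}, Math. Systems Theory 5 (1971), 319--330.

\end{thebibliography}

\end{document}
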